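\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\renewcommand\H{\mathcal H}
\newcommand\Sg{\mathcal S}
\newcommand\Z{\mathrm Z}
\newcommand\A{\mathrm A}
\newcommand\C{\mathfrak C}
\newcommand\F{\mathfrak F}
\newcommand\G{\mathfrak G}
\newcommand\OO{\mathcal O}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\ket[1]{|#1\rangle}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\conn{conn}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tp{top}

\title[Shuffle products, lattice paths and a change of basis]
{Shuffle products, lattice paths\\ and a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Garbali and Zinn-Justin showed that partition functions of coloured lattice
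paths identify the direct sum of the centers of the Hecke algebras with the
commutative trigonometric shuffle algebra. We give a short proof: the two
shuffle products are the trace of one operator, computed in two bases.
The same computation gives the recurrence for the identity connectivity
directly from the $R$-matrix. As an application, we recover their formulas
for the commuting scheme without any structure theory of shuffle algebras.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Two shuffle products}\label{sec:two}
Let $\H_n$ be the Hecke algebra of $\Sg_n$ over $\mathbb F=\mathbb Q(q,t)$,
with quadratic relation $(T_i-t)(T_i+1)=0$ and standard basis $(T_w)$. Write
$|w|$ for the length of $w$, and $\Sg^{k,\ell}$ for the set of shortest
representatives of $\Sg_{k+\ell}/(\Sg_k\times\Sg_\ell)$. The sum of the centers
$\Z=\bigoplus_{n\ge0}\Z(\H_n)$ is a graded algebra under
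\[
a*b=\sum_{w\in\Sg^{k,\ell}}t^{-|w|}\,T_w(a\otimes b)T_{w^{-1}},
\qquad a\in\Z(\H_k),\ b\in\Z(\H_\ell).
\]
Let $\Lambda=\mathbb F[p_1,p_2,\ldots]$ be the algebra of symmetric functions.
The Frobenius map of \cite{Las,WW} is a graded algebra isomorphism
$\Phi:\Z\to\Lambda$ which takes antisymmetrizers to elementary symmetric
functions:
\begin{equation}\label{eq:Phi}
\Phi(A_n)=e_n,\qquad A_n:=\sum_{w\in\Sg_n}(-t)^{-|w|}T_w .
\end{equation}

Next, let $\A_n$ consist of the symmetric Laurent polynomials in
$x=(x_1,\ldots,x_n)$ whose monomials $x_1^{i_1}\cdots x_n^{i_n}$ obey
$|i_1+\cdots+i_r|\le r(n-r)$ for all $r$, and which vanish when $(x_1,x_2,x_3)$
is $(z,qz,tz)$ or $(qtz,qz,tz)$. The \emph{commutative shuffle algebra} is
$\A=\bigoplus_{n\ge0}\A_n$, with product
\begin{equation}\label{eq:shuffle}
\begin{gathered}
F*G=\sum_{I}F(x_I)\,G(x_J)\prod_{i\in I,\,j\in J}\tilde\omega(x_i/x_j),
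\qquad F\in\A_k,\ G\in\A_\ell,\\
\tilde\omega(z)=\frac{(1-q^{-1}z)(1-qt^{-1}z)(1-tz)}{-z(1-z)} .
\end{gathered}
\end{equation}
Here and below $n=k+\ell$, $I$ is a $k$-element subset of $\{1,\ldots,n\}$, $J$
is its complement, and $x_I,x_J$ are the corresponding subsequences of $x$.

In \cite{FHHSY}, $\A$ is made to act diagonally on Macdonald functions, and the
eigenvalues define a graded algebra isomorphism $\Upsilon:\A\to\Lambda$. As in
\cite{GZJ}, we normalize it so that $1\in\A_1$ goes to $p_1$. By
\cite[\S3]{FHHSY}, it sends
\[
E_n:=t^{-n(n-1)/2}\prod_{i\ne j}(1-tx_i/x_j)\in\A_n
\]
to $\bigl(\frac{1-q}{1-t}\bigr)^ng_n$, where
$\sum_n g_nz^n=\exp\sum_{r>0}\frac{1-t^r}{1-q^r}\frac{p_rz^r}{r}$. Equivalently,
\begin{equation}\label{eq:Ups}
\Upsilon(E_n)=\sigma(e_n),\qquad
\sigma:\ p_r\mapsto(-1)^{r-1}\frac{(1-q)^r(1-t^r)}{(1-q^r)(1-t)^r}\,p_r .
\end{equation}
The automorphism $\sigma$ of $\Lambda$ is called $\sigma_{q^{-1}}\sigma_t^{-1}$
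in \cite{GZJ}. Formulas \eqref{eq:Phi} and \eqref{eq:Ups} determine $\Phi$ and
$\Upsilon$. They are quoted in \cite{GZJ} as well, and we need nothing else about
these two isomorphisms.

\subsection{Coloured paths}
A \emph{configuration} $P$ on the $n\times n$ grid is a family of $n$ paths which
move up or right and share no edge. Path $i$ comes in from the left in row $i$,
counted from the top, and all paths leave through the top side. Their labels
there, read from left to right, spell a permutation $\conn(P)=v(1)\cdots v(n)$.

Give unused edges the label $\infty$. Suppose that the vertex in row $i$ and
column $j$ has label $a$ on its left edge and $b$ on its bottom edge. If
$a=b=\infty$, it is \emph{empty} and has weight $1-tu$, where $u=x_i/y_j$.
Otherwise it is a \emph{turn} ($a$ leaves upwards) or a \emph{crossing} ($a$
leaves to the right), with weight
\begin{equation}\label{eq:wt}
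\begin{array}{c|cc}
 & a<b & a>b\\ \hline
\text{turn} & 1-t & (1-t)u\\
\text{crossing} & t(1-u) & 1-u
\end{array}
\end{equation}
Let $\wt(P)$ be the product of the $n^2$ vertex weights. For
$c=\sum_vc_vT_v\in\Z(\H_n)$, put
\[
f(c)=\alpha_n\sum_P c_{\conn(P)}\wt(P)\big|_{y=qx},
\qquad \alpha_n=(q/t)^{n(n-1)/2}(1-t)^{-n}.
\]
Our purpose is to give a short proof of the main theorem of Garbali and
Zinn-Justin.

\begin{thm}[{\cite[Theorem 1]{GZJ}}]\label{thm:main}
The map $f$ is an isomorphism of graded algebras from $\Z$ to $\A$, and
$\Upsilon\circ f=\sigma\circ\Phi$.
\end{thm}

The proof in \cite{GZJ} first checks symmetry, degree bounds and wheel
conditions. It then establishes an interpolation theorem for $\A_n$, and matches
limits and specializations of all products $A_{\lambda_1}*\cdots*A_{\lambda_m}$
with those of their expected images, using fusion of $R$-matrices. None of these
steps is needed here. We show directly that $f(a*b)=f(a)*f(b)$, by evaluating a
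trace in two bases, and then compute $f(A_n)$ from the sign character.

The idea that traces of partition functions produce shuffle products is due to
Garbali and Gunna \cite{GG}, whose work is the closest to ours. They treat vertex
models on a cone, conjugating the matrix of partition functions by a Drinfeld
twist (the $F$-matrix) and computing entries of the twisted matrix. Garbali and
Negu\c t \cite{GN} extend this by an anti-isomorphism of matrix shuffle algebras.
In our argument, the place of these constructions is taken by the remark that a
product of fewer than $k\ell$ $R$-matrices contains no $T_w$ with $|w|\ge k\ell$.
The resulting pair of dual bases is a parabolic form of the duality of
Yang--Baxter bases of Lascoux, Leclerc and Thibon \cite{LLT}.

\subsection{The identity connectivity}
Let $1_n$ be the unit of $\H_n$, and let $x_{\hat\jmath}$ be $x$ with $x_j$
deleted.

\begin{thm}[{\cite[Theorem 2]{GZJ}}]\label{thm:rec}
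One has $f(1_0)=1$ and, for $n\ge1$,
\begin{equation}\label{eq:rec}
(x_1+\cdots+x_n)\,f(1_n)=\sum_{j=1}^n x_j\,f(1_{n-1})(x_{\hat\jmath})
\prod_{i\ne j}\tilde\omega(x_i/x_j).
\end{equation}
\end{thm}

In \cite{GZJ} this is deduced from Theorem~\ref{thm:main} and identities in the
shuffle algebra,\footnote{One ratio of variables is inverted by misprint in the
statement in the arXiv version of \cite{GZJ}. Formula \eqref{eq:rec} is the one
derived in \S4 there.} and the possibility of a proof by the quantum inverse
scattering method is left open. The proof below uses only the $R$-matrix.

\subsection{Commuting matrices}
Let $\C_n\subset\mathfrak{gl}_n(\CC)^2$ be the scheme defined by $[X,Y]=0$. It is
irreducible of dimension $n^2+n$ \cite{MT}. Give the coordinates $X_{ij}$ and
$Y_{ij}$ the weights $q_1x_i/x_j$ and $q_2x_i/x_j$. The \emph{$K$-polynomial}
$K_n$ is the Hilbert series of $\C_n$ divided by that of
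$\mathfrak{gl}_n(\CC)^2$. The \emph{multidegree} $D_n$ is its lowest degree part
after the substitution $q_a\mapsto1-q_a$, $x_i\mapsto1-x_i$. Set $q=q_1^{-1}$ and
$t=(q_1q_2)^{-1}$.

\begin{thm}[{\cite[Theorem 3]{GZJ}}]\label{thm:K}
If $\C_m$ is Cohen--Macaulay for all $m\le n$, then
$K_n=(q_1q_2)^{n(n-1)/2}f(1_n)$.
\end{thm}

\begin{thm}[{\cite[Theorem 4]{GZJ}}]\label{thm:D}
Without any hypothesis, $D_n=(q_1+q_2)^{-n}\sum_{\conn(P)=1}\wt_H(P)$, where
$\wt_H$ gives a turn, a crossing and an empty vertex at $(i,j)$ the weights
$q_1+q_2$, $q_1+x_i-x_j$ and $q_2-x_i+x_j$ respectively.
\end{thm}

For these applications we keep the geometric construction of \cite{GZJ}, and
compute the pushforward that it requires by a depth argument. Another proof of
Theorem~\ref{thm:D} is outlined in \cite{KZJ}. A proof of the Cohen--Macaulay
property appears in the recent preprint \cite{SY}, on which we do not rely.

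\subsection{Plan of the paper}
In \S\ref{sec:W} we collect the partition functions into one element of $\H_n$
and prove two lemmas about it. In \S\ref{sec:match} we deduce
Theorem~\ref{thm:main}, and then Theorem~\ref{thm:rec}. All the geometry is in
\S\ref{sec:geom}, where Theorems~\ref{thm:K} and \ref{thm:D} are derived from
Theorem~\ref{thm:rec}.

\section{Lattice paths inside the Hecke algebra}\label{sec:W}
\subsection{The trace and the $R$-matrix}
We extend scalars to rational functions of the spectral parameters. Let $\av h$
be the coefficient of $1$ in $h\in\H_n$. Recall that
$\av{T_vT_w}=t^{|v|}\delta_{vw,1}$, so that $\av{gh}=\av{hg}$.

Put $\H_{k,\ell}=\H_k\otimes\H_\ell\subset\H_n$. For $w\in\Sg^{k,\ell}$ and
$v\in\Sg_k\times\Sg_\ell$ one has $T_wT_v=T_{wv}$ and
$T_vT_{w^{-1}}=T_{vw^{-1}}$. Hence each $h\in\H_n$ is uniquely
$\sum_{w\in\Sg^{k,\ell}}T_wh_w$ with $h_w\in\H_{k,\ell}$, and
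\begin{equation}\label{eq:coef}
\av{g\,T_{w^{-1}}h}=t^{|w|}\av{g\,h_w},\qquad g\in\H_{k,\ell}.
\end{equation}
The longest element $\rho$ of $\Sg^{k,\ell}$ exchanges the two blocks and has
length $k\ell$. Write $\tp(h)=h_\rho$. The map $\tp$ is right
$\H_{k,\ell}$-linear and kills every $T_w$ with $|w|<k\ell$.

Define
\[
\check R_i(u)=1-t+(1-u)T_i,\qquad R_i(u)=\frac{\check R_i(u)}{1-tu}.
\]
Then $R_i(1)=1$, distant $R_i$ commute, and the usual unitarity and Yang--Baxter
equations hold:
\[
R_i(u)R_i(u^{-1})=1,\qquad
R_i(u)R_{i+1}(uv)R_i(v)=R_{i+1}(v)R_i(uv)R_{i+1}(u).
\]
Let $z'$ be a rearrangement of a sequence $z$ of distinct variables. Pass from
$z$ to $z'$ by swaps of adjacent entries. Starting from $1$, multiply on the left
by $R_i(a/b)$ whenever the entries $a,b$ in positions $i,i+1$ are swapped. The
equations above match the Coxeter relations, so the result $R(z'|z)$ does not
depend on the swaps chosen, and
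\[
R(z''|z')\,R(z'|z)=R(z''|z).
\]
Moreover,
\begin{equation}\label{eq:equal}
\text{if setting some variables equal makes $z'=z$, then it makes $R(z'|z)=1$.}
\end{equation}
Indeed, to transpose two equal entries one brings them together, swaps them using
$R_i(1)=1$, and undoes the first step.

\subsection{The exchange relation}
Define
\[
W(y|x)=\sum_P\wt(P)\,t^{-|\conn(P)|}\,T_{\conn(P)^{-1}}\in\H_n,
\qquad\text{so that}\qquad f(c)=\alpha_n\av{c\,W(qx|x)}.
\]
The Hecke algebra acts on linear combinations of words in an ordered alphabet
\cite{Jim}, with $T_i$ acting on positions $i,i+1$ by
\[
\ket{ab}\mapsto t\ket{ba}\quad(a\le b),\qquad
\ket{ab}\mapsto\ket{ba}+(t-1)\ket{ab}\quad(a>b).
\]
On a weakly increasing word, $T_w$ moves the $i$th letter to position $w(i)$ and
multiplies by $t^{|w|}$. Thus $W(y|x)$ is characterized by
\begin{equation}\label{eq:Wchar}
W(y|x)\ket{1\cdots n}=\sum_P\wt(P)\ket{\conn(P)}.
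\end{equation}
In what follows, juxtaposition of sequences means concatenation.

\begin{lem}\label{lem:exch}
For all rearrangements $x'$ of $x$ and $y'$ of $y$,
\[
W(y'|x')=R(y'|y)\,W(y|x)\,R(x|x').
\]
Furthermore, $W(x|x)=\prod_{i,j=1}^n(1-tx_i/x_j)$.
\end{lem}
\begin{proof}
This is the standard Yang--Baxter argument, as in \cite[\S2]{GZJ}. Pass from $xy$
to $yx$ by swapping each $x_i$ with each $y_j$ once. The wiring diagram is our
grid, with input on the left and bottom sides and output on the top and right
sides. The matrix entries of $\check R(x_i/y_j)$ on words are the vertex weights.
So the total weight of the configurations of connectivity $v$ is the coefficient
of $\ket{v\,\infty^n}$ in
$\prod_{i,j}(1-tx_i/y_j)\,R(yx|xy)\ket{1\cdots n\,\infty^n}$.

Let $\pi:\H_{2n}\to\H_n$ send $T_v\otimes T_w$ to $t^{|w|}T_v$ for
$v,w\in\Sg_n$, and kill all other standard basis elements. The coefficient of
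$\ket{v\,\infty^n}$ in $h\ket{1\cdots n\,\infty^n}$ equals that of $\ket v$ in
$\pi(h)\ket{1\cdots n}$, as one sees on the standard basis. Therefore
\[
W(y|x)=\prod_{i,j}(1-tx_i/y_j)\;\pi\bigl(R(yx|xy)\bigr),
\]
and \eqref{eq:equal} gives the second claim. Now $\pi$ is the
$\H_{n,n}$-bimodule projection onto $\H_{n,n}$, followed by the character
$T_i\mapsto t$ of the second factor. This character sends every $R_i(u)$ to $1$.
The first claim follows by applying $\pi$ to
\[
R(y'x'|x'y')=\bigl(R(y'|y)\otimes R(x'|x)\bigr)\,R(yx|xy)\,
\bigl(R(x|x')\otimes R(y|y')\bigr).\qedhere
\]
\end{proof}

\subsection{A frozen corner}
\begin{lem}\label{lem:frozen}
One has
\[
\tp W(y_Jy_I|x_Ix_J)=\prod_{i\in I,\,j\in J}(1-x_i/y_j)(1-tx_j/y_i)\;
W(y_I|x_I)\otimes W(y_J|x_J).
\]
\end{lem}
\begin{proof}
In \eqref{eq:Wchar}, the summand $T_\rho\tp(W)$ of $W$ accounts for the
configurations in which paths $1,\ldots,k$ leave through the last $k$ columns.
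These paths stay in the first $k$ rows, and the other $\ell$ paths stay in the
first $\ell$ columns. Cut the grid into four blocks:
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{y_J}&\multicolumn{1}{c}{y_I}\\
\cline{2-3}
x_I&\text{crossings}&W(y_I|x_I)\\ \cline{2-3}
x_J&W(y_J|x_J)&\text{empty}\\ \cline{2-3}
\end{array}
\]
The first $k$ paths traverse the upper left block from left to right, so they
fill all its horizontal edges. Likewise the other paths fill all its vertical
edges. Its vertices are thus crossings of weight $t(1-x_i/y_j)$. The lower right
block is empty, with weights $1-tx_j/y_i$. The two remaining blocks carry
arbitrary, independent configurations of sizes $k$ and $\ell$. Finally, $T_\rho$
exchanges the two parts of the word and multiplies by $t^{k\ell}$, which accounts
for the factors $t$ of the crossings.
\end{proof}

\begin{ex}
For $n=2$ there are three configurations, and
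\[
\frac{W(y|x)}{(1-t)^2}=(1-t)\Bigl(1-\frac{tx_2}{y_2}\Bigr)
+t\Bigl(1-\frac{x_2}{y_1}\Bigr)\Bigl(1-\frac{x_1}{y_2}\Bigr)
+\Bigl(1-\frac{x_1}{y_1}\Bigr)\Bigl(1-\frac{tx_2}{y_2}\Bigr)T_1 .
\]
The last term illustrates Lemma~\ref{lem:frozen}. At $T_1=-1$ the sum factors as
$(x_1-tx_2)(y_1^{-1}-ty_2^{-1})$; compare Proposition~\ref{prop:sign} below.
\end{ex}

\section{Matching the two shuffle products}\label{sec:match}
\subsection{One trace in two bases}
Define elements $v_I\in\H_n$ and right $\H_{k,\ell}$-linear maps
$\varphi_I:\H_n\to\H_{k,\ell}$ by
\[
v_I=R(x|x_Ix_J),\qquad
\varphi_I(h)=d_I^{-1}\tp\bigl(R(x_Jx_I|x)\,h\bigr),\qquad
d_I=\prod_{i\in I,\,j\in J}\frac{1-x_i/x_j}{1-tx_i/x_j}.
\]

\begin{lem}\label{lem:dual}
The $v_I$ form a basis of the right $\H_{k,\ell}$-module $\H_n$, with dual basis
$(\varphi_I)$.
\end{lem}
\begin{proof}
We have $\varphi_I(v_{I'})=d_I^{-1}\tp R(x_Jx_I|x_{I'}x_{J'})$. Carry out this
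rearrangement by first reordering $x_{I'}$ and $x_{J'}$ separately, which gives a
right factor in $\H_{k,\ell}$, and then interleaving them. If $I'\ne I$, the
interleaving takes fewer than $k\ell$ swaps, so $\tp$ vanishes. If $I'=I$, no
reordering is needed, and the $k\ell$ swaps give $d_IT_\rho$ plus shorter terms.
Thus $\varphi_I(v_{I'})=\delta_{I,I'}$. The $v_I$ are therefore independent over
$\H_{k,\ell}$, and they span because $\dim\H_n=\binom nk\dim\H_{k,\ell}$.
\end{proof}

\begin{prop}\label{prop:mult}
For $a\in\Z(\H_k)$ and $b\in\Z(\H_\ell)$ one has $f(a*b)=f(a)*f(b)$, the right
hand side being defined by formula \eqref{eq:shuffle}.
\end{prop}
\begin{proof}
Left multiplication by $W=W(qx|x)$ is an endomorphism of the free right
$\H_{k,\ell}$-module $\H_n$. Since $a\otimes b$ is central in $\H_{k,\ell}$, the
form $\tau(g)=\av{(a\otimes b)g}$ satisfies $\tau(gg')=\tau(g'g)$ on
$\H_{k,\ell}$. The value of $\tau$ on the sum of the diagonal entries of our
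endomorphism is therefore the same in all bases. Using \eqref{eq:coef}, and then
comparing the bases $(T_w)$ and $(v_I)$, we get
\begin{equation}\label{eq:trace}
\av{(a*b)W}=\sum_{w\in\Sg^{k,\ell}}\tau\bigl((WT_w)_w\bigr)
=\sum_I\tau\bigl(\varphi_I(Wv_I)\bigr).
\end{equation}
As $R$ depends only on ratios, Lemma~\ref{lem:exch} gives
$R(x_Jx_I|x)\,Wv_I=W(qx_J\,qx_I|x_Ix_J)$. Apply Lemma~\ref{lem:frozen} and the
identity
$(1-\frac zq)(1-\frac t{qz})\frac{1-tz}{1-z}=\frac tq\,\tilde\omega(z)$ to obtain
\begin{equation}\label{eq:diag}
\varphi_I(Wv_I)=(t/q)^{k\ell}\prod_{i\in I,\,j\in J}\tilde\omega(x_i/x_j)\;
W(qx_I|x_I)\otimes W(qx_J|x_J).
\end{equation}
Substitute this in \eqref{eq:trace} and use
$\alpha_n(t/q)^{k\ell}=\alpha_k\alpha_\ell$.
\end{proof}

\subsection{The antisymmetrizer}
The next statement is the familiar factorization of a fermionic domain wall
partition function; see \cite{FWZ} and \cite[\S4]{GZJ}.

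\begin{prop}\label{prop:sign}
One has $f(A_n)=E_n$.
\end{prop}
\begin{proof}
Let $\sgn$ be the character $T_i\mapsto-1$, and put $D(y|x)=\sgn W(y|x)$. Since
$\av{A_nT_w}=(-1)^{|w|}$, we have $f(A_n)=\alpha_nD(qx|x)$.

Let $\Delta(x)=\prod_{i<j}(x_i-tx_j)$. From $\sgn R_i(a/b)=(a-tb)/(b-ta)$ we get
$\sgn R(x|x')=\Delta(x')/\Delta(x)$, so Lemma~\ref{lem:exch} gives
\[
D(y|x')\,\Delta(x)=D(y|x)\,\Delta(x').
\]
If $x'$ is the reverse of $x$, then $\Delta(x')$ is coprime to $\Delta(x)$. Hence
$\Delta(x)$ divides $D(y|x)$ as a polynomial in $x$.

Every row of a configuration has a vertex whose left edge is occupied and whose
right edge is not, and such a vertex has weight $1-t$. So $D(y|x)$ has degree at
most $n-1$ in each $x_i$, and $D(y|x)/\Delta(x)$ does not depend on $x$. In
particular $D(y|x)$ is homogeneous of degree $n(n-1)/2$ in $x$. It depends only
on the ratios $x_i/y_j$, so the second part of Lemma~\ref{lem:exch} yields
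\[
D(qx|x)=D(x|q^{-1}x)=q^{-n(n-1)/2}(1-t)^n\prod_{i\ne j}(1-tx_i/x_j)
=\alpha_n^{-1}E_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:Phi}, the products $A_{\lambda_1}*\cdots*A_{\lambda_m}$ span $\Z$.
By Propositions~\ref{prop:mult} and \ref{prop:sign}, $f$ sends such a product to
$E_{\lambda_1}*\cdots*E_{\lambda_m}\in\A$. Hence $f$ takes values in $\A$ and is
a morphism of graded algebras. By \eqref{eq:Phi} and \eqref{eq:Ups}, the
morphisms $\Upsilon\circ f$ and $\sigma\circ\Phi$ agree on the generators $A_n$.
So $f=\Upsilon^{-1}\circ\sigma\circ\Phi$, which is an isomorphism. \qed

\subsection{Proof of Theorem~\ref{thm:rec}}
Take $\ell=1$ and $J=\{j\}$, and put
$\gamma=T_{\rho^{-1}}=T_{n-1}\cdots T_1$. By \eqref{eq:diag}, the right hand side
of \eqref{eq:rec} is $\alpha_n\sum_jx_j\av{\varphi_I(Wv_I)}$. By \eqref{eq:coef},
this equals $\alpha_n\av{\Xi\,W}$, where
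\[
\Xi=t^{1-n}\sum_{j=1}^nx_j\prod_{i\ne j}\frac{x_j-tx_i}{x_j-x_i}\;\Gamma_j,
\qquad
\Gamma_j=R(x|x_{\hat\jmath}\,x_j)\,\gamma\,R(x_j\,x_{\hat\jmath}|x).
\]
It is enough to show that $\Xi=x_1+\cdots+x_n$. Written out, the $j$th term of
$\Xi$ is
\[
t^{1-n}x_j\,(T_j+\beta_{j+1})\cdots(T_{n-1}+\beta_n)\;\gamma\;
(T_1+\beta_1)\cdots(T_{j-1}+\beta_{j-1}),
\qquad \beta_i=\frac{(1-t)x_j}{x_j-x_i}.
\]
So $\Xi$ is homogeneous of degree $1$, and its only possible poles are simple
ones along $x_i=x_j$.

Since $\gamma T_{m+1}=T_m\gamma$ for $1\le m\le n-2$, the element $\Gamma_j$ is
unchanged if both occurrences of $x_{\hat\jmath}$ are rearranged in the same way.
Together with \eqref{eq:equal}, this shows that $\Gamma_i=\Gamma_j$ on $x_i=x_j$.
The scalar coefficients of $\Gamma_i$ and $\Gamma_j$ have opposite residues
there. Thus $\Xi$ has no poles, and is linear in $x$.

To find the coefficient of $x_j$, let $x_j\to\infty$. All terms but the $j$th
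stay bounded. In the $j$th, $T_m+\beta_i$ tends to $T_m+1-t=tT_m^{-1}$. The
coefficient is therefore
$T_j^{-1}\cdots T_{n-1}^{-1}\,\gamma\,T_1^{-1}\cdots T_{j-1}^{-1}=1$. \qed

\section{Application to commuting matrices}\label{sec:geom}
\subsection{Common eigenvectors}
Let $n\ge1$. Let $\G_n\subset\PP^{n-1}\times\mathfrak{gl}_n(\CC)^2$ be the scheme
of triples $(L,X,Y)$ such that $X,Y$ preserve the line $L$ and commute on
$\CC^n/L$. It is a locally trivial bundle over $\PP^{n-1}$ with fiber
$\C_{n-1}\times\CC^{2n}$, so it is irreducible of dimension $n^2+2n-1$. On
$\G_n$, the commutator $[X,Y]$ is a section of the rank $n-1$ bundle
$\operatorname{Hom}(\CC^n/L,L)$. Let $\mathcal K$ be its Koszul complex and
$\F_n$ its zero scheme. Forgetting $L$ gives the projective morphism
$p:\F_n\to\C_n$ used in \cite[\S5]{GZJ}.

Let $K'_n$ be the equivariant Euler characteristic of $\mathcal K\otimes\OO(1)$,
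divided by the Hilbert series of $\mathfrak{gl}_n(\CC)^2$. Localization at the
coordinate points of $\PP^{n-1}$ gives
\begin{equation}\label{eq:loc}
K'_n=\sum_{j=1}^nx_j\,K_{n-1}(x_{\hat\jmath})\prod_{i\ne j}
\frac{(1-q_1x_i/x_j)(1-q_2x_i/x_j)(1-q_1q_2x_j/x_i)}{1-x_i/x_j}.
\end{equation}
Here $x_j$ is the fiber of $\OO(1)$, the numerator comes from the equations
$X_{ij}$, $Y_{ij}$, $[X,Y]_{ji}$, and the denominator comes from the cotangent
space. The fraction equals $q_1q_2\,\tilde\omega(x_i/x_j)$.

We compare $K'_n$ with $(x_1+\cdots+x_n)K_n$ by means of the equivariant map
\[
\theta:\OO_{\C_n}^{\oplus n}\longrightarrow Rp_*\OO_{\F_n}(1)
\]
given by the homogeneous coordinates, whose weights are $x_1,\ldots,x_n$. The
arguments are adapted from those for nested Hilbert schemes: see \cite{ES} for
the dimension count and the projectivization, and \cite[\S3]{Hai} for the use of
depth.

\begin{lem}\label{lem:small}
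The locus where the fiber of $p$ has dimension at least $\delta$ has codimension
at least $3\delta$ in $\C_n$. Consequently $\F_n$ has pure dimension $n^2+n$.
\end{lem}
\begin{proof}
Let $\C_{n,d}\subset\C_n$ be the locus where $\ker X\cap\ker Y$ has dimension
$d$. We show by induction on $n$ that its codimension is at least $d(d+3)/2$.
This is clear for $d=0$. Otherwise put $m=n-d$. The common kernel depends on $dm$
parameters. Once it is fixed, write
\[
X=\begin{pmatrix}0&U\\0&X'\end{pmatrix},\qquad
Y=\begin{pmatrix}0&V\\0&Y'\end{pmatrix},\qquad
(X',Y')\in\C_m,\quad UY'=VX'.
\]
If $(X',Y')\in\C_{m,e}$, the last equation imposes $m-e$ independent linear
conditions on each of the $d$ rows of $(U,V)$, leaving $d(m+e)$ parameters. Such
pairs $(X,Y)$ form a set of dimension at most
\[
dm+m^2+m-\frac{e(e+3)}2+d(m+e)
=n^2+n-\frac{d(d+3)}2-\frac{(d-e)(d-e-1)}2-e,
\]
which proves the bound.

As a set, a fiber of $p$ is the disjoint union of the projectivized joint
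eigenspaces. Allowing two parameters for the eigenvalues, we see that fibers of
dimension $\delta$ occur in codimension at least
$(\delta+1)(\delta+4)/2-2\ge3\delta$. Hence $\dim\F_n\le n^2+n$. No component is
smaller, since $\F_n$ is locally cut out of $\G_n$ by $n-1$ equations.
\end{proof}

\begin{lem}\label{lem:finite}
The map $\theta$ is an isomorphism on the open set over which $p$ has finite
fibers.
\end{lem}
\begin{proof}
The transposes of $X$ and $Y$ make $\OO_{\C_n}^{\oplus n}$ into a coherent sheaf
$M$ on $\C_n\times\CC^2$. Its invertible quotients correspond to invariant lines,
so $\F_n=\operatorname{Proj}\operatorname{Sym}M$, with tautological bundle
$\OO(1)$. The fibers of $M$ are dual to the joint eigenspaces. Over our open set
$M$ is thus locally cyclic, say $M=\OO/\mathcal I$. Then
$\operatorname{Proj}\operatorname{Sym}M$ is the closed subscheme defined by
$\mathcal I$, and $M\to\OO(1)$ is an isomorphism. Push forward along the affine
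map $\C_n\times\CC^2\to\C_n$.
\end{proof}

\begin{prop}\label{prop:push}
If $\C_n$ and $\F_n$ are Cohen--Macaulay, then $\theta$ is an isomorphism.
\end{prop}
\begin{proof}
Suppose that the cone $N$ of $\theta$ is nonzero, and let $\eta$ be the generic
point of a component of its support. Let $c$ be the codimension of $\eta$ in
$\C_n$, and $\delta=\dim p^{-1}(\eta)$. By Lemmas~\ref{lem:finite} and
\ref{lem:small}, $\delta\ge1$ and $c\ge3\delta$. Localize $\C_n$ at $\eta$.
Higher direct images vanish above the fiber dimension, so $H^i(N)=0$ for
$i>\delta$.

The cohomology of $N$ now has finite length, so it agrees with the local
cohomology of $N$ at $\eta$. This gives exact sequences
\[
H^i_{p^{-1}(\eta)}\bigl(\OO_{\F_n}(1)\bigr)\longrightarrow H^i(N)
\longrightarrow H^{i+1}_\eta\bigl(\OO_{\C_n}^{\oplus n}\bigr).
\]
The local ring of $\C_n$ at $\eta$ has depth $c$. Since $\F_n$ has pure dimension
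$\dim\C_n$, its local rings at points of $p^{-1}(\eta)$ have dimension, hence
depth, at least $c-\delta$. Both outer terms therefore vanish for $i<c-\delta$.
As $c-\delta>\delta$, all $H^i(N)$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}
Since $\C_{n-1}$ is Cohen--Macaulay, so is $\G_n$. By Lemma~\ref{lem:small}, the
$n-1$ local equations of $\F_n$ form a regular sequence. Hence $\mathcal K$
resolves $\OO_{\F_n}$, and $\F_n$ is Cohen--Macaulay.
Proposition~\ref{prop:push} now gives $K'_n=(x_1+\cdots+x_n)K_n$. By
\eqref{eq:loc} and Theorem~\ref{thm:rec}, $K_n$ and
$(q_1q_2)^{n(n-1)/2}f(1_n)$ obey the same recurrence, and both equal $1$ at
$n=0$. \qed

\subsection{Proof of Theorem~\ref{thm:D}}
The \emph{order} of a rational function will mean its order of vanishing at
$q_1=q_2=x_1=\cdots=x_n=1$. The $K$-polynomial of a module has order at least the
codimension of its support \cite[\S8.5]{MS}.

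Where $X$ has distinct eigenvalues, $\operatorname{ad}X$ has constant rank, so
the commuting schemes, and with them $\G_n$, are smooth. There $\mathcal K$
resolves $\OO_{\F_n}$ by Lemma~\ref{lem:small}, and $\theta$ is an isomorphism by
Lemma~\ref{lem:finite}. So $K'_n-(x_1+\cdots+x_n)K_n$ is an alternating sum of
$K$-polynomials of modules supported on a proper closed subset of $\C_n$, and has
order greater than $n(n-1)$. Each product in \eqref{eq:loc} has order $2(n-1)$,
while $x_1+\cdots+x_n$ has order $0$. By Theorem~\ref{thm:rec} and induction,
$K_n-(q_1q_2)^{n(n-1)/2}f(1_n)$ has order greater than $n(n-1)$.

Thus $D_n$ is the part of degree $n(n-1)$ of $f(1_n)$ after the substitution
$q_a\mapsto1-q_a$, $x_i\mapsto1-x_i$. The lowest terms of the weights of a turn,
a crossing and an empty vertex are $-(q_1+q_2)$, $q_1+x_i-x_j$ and
$-(q_2-x_i+x_j)$, and that of $\alpha_n$ is $(-q_1-q_2)^{-n}$. A configuration
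$P$ with $s$ crossings therefore contributes
$(-1)^{n+n^2-s}(q_1+q_2)^{-n}\wt_H(P)$. As one sweeps across the grid, each
crossing changes the number of inversions of the word of labels by one. For
$\conn(P)=1$ the first and last words are both $1\cdots n\,\infty^n$. So $s$ is
even and the sign is $+1$. \qed

\begin{thebibliography}{FHHSY09}
\bibitem[ES98]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{An intersection
number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc.
\textbf{350} (1998), 2547--2552.

\bibitem[FHHSY09]{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and
S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and
Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009), 095215,
arXiv:0904.2291.

\bibitem[FWZ07]{FWZ} O.~Foda, M.~Wheeler and M.~Zuparic, \emph{Factorized domain
wall partition functions in trigonometric vertex models}, 2007, arXiv:0709.4540.

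\bibitem[GG23]{GG} A.~Garbali and A.~Gunna, \emph{Shuffle algebras, lattice paths
and Macdonald functions}, 2023, arXiv:2312.06138.

\bibitem[GN25]{GN} A.~Garbali and A.~Negu\c t, \emph{Shuffle algebras, lattice
paths and quantum toroidal $\mathfrak{gl}_{n|m}$}, 2025, arXiv:2507.00538.

\bibitem[GZJ21]{GZJ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras,
lattice paths and the commuting scheme}, 2021, arXiv:2110.07155.

\bibitem[Hai01]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001),
941--1006.

\bibitem[Jim86]{Jim} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11}
(1986), 247--252.

\bibitem[KZJ24]{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams,
lower-upper varieties, and Schwartz--MacPherson classes}, 2024, arXiv:2411.11208.

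\bibitem[Las06]{Las} A.~Lascoux, \emph{The Hecke algebra and structure constants
of the ring of symmetric polynomials}, 2006, arXiv:math/0602379.

\bibitem[LLT97]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Flag
varieties and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{40} (1997),
75--90, arXiv:q-alg/9607015.

\bibitem[MS05]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative
algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[MT55]{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with
property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[SY26]{SY} J.~Sempliner and X.~Yang, \emph{On the normality of the
commuting scheme}, 2026, arXiv:2609.27360.

\bibitem[WW15]{WW} J.~Wan and W.~Wang, \emph{Frobenius map for the centers of
Hecke algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5507--5520,
arXiv:1208.4446.
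\end{thebibliography}
\end{document}
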